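\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmkn}{Remark}[thm]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\om}{\widehat\omega}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bz}{\mathbf z}\newcommand{\bc}{\mathbf c}
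\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\ua}{u_{app}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Global solutions with slowly decaying profiles]{Global solutions with slowly decaying profiles for quasilinear wave equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct future global solutions to systems of quasilinear wave equations in $\R^{1+3}$ whose asymptotic profile is a given solution to the geometric reduced system. D.~Yu did this when the derivative of the profile decays like $|q|^{-\gamma_\pm}$ as $q\to\pm\infty$, with $\gamma_+>1$ and $\gamma_->2$. For the same class of equations we show that $\gamma_\pm\geq 2/3$ is enough, and that $2/3$ cannot be lowered at either end. If the semilinear terms are $O(|\pa u|^2)$, every $\gamma_\pm>0$ is allowed. We also show that undifferentiated cubic terms can be included when $\gamma_\pm>1$ and the profile is bounded together with two derivatives. Without boundedness, Yu's theorem fails for such terms.
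\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the backward scattering problem for systems
\begin{equation}\label{qwe}
g^{\alpha\beta}(u,\pa u)\pa_\alpha\pa_\beta u=f(u,\pa u),\qquad u:\R^{1+3}_{t,x}\to\R^M.
\end{equation}
The scalar coefficients $g^{\alpha\beta}=g^{\beta\alpha}$ are smooth, and $g^{\alpha\beta}(0)=m^{\alpha\beta}$, where $m^{\alpha\beta}\pa_\alpha\pa_\beta=\Box=-\pa_t^2+\Delta$. The right side has the form
\begin{equation}\label{f}
\begin{gathered}
f(u,\pa u)=f_0(u)+f_1^\alpha(u)\pa_\alpha u+f_2^{\alpha\beta}(u,\pa u)(\pa_\alpha u,\pa_\beta u),\\
f_0(u)=O(|u|^k),\qquad f_1^\alpha(u)=O(|u|^l).
\end{gathered}
\end{equation}
Here $k\geq3$ and $l\geq 2$ are integers, and $f_0,f_1^\alpha,f_2^{\alpha\beta}$ are smooth, with values in vectors, matrices and bilinear maps respectively. A solution is called \emph{global} if it exists for all $t\geq0$.

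For $(k,l)=(4,2)$, Yu \cite[Theorem 1]{Y} proved that every admissible solution to the geometric reduced system is the profile of a global solution to \eqref{qwe}. His notion of admissibility requires decay of order $\gamma_->2$ inside the light cone and $\gamma_+>1$ outside. He asked whether $\gamma_->1$ is sufficient \cite[Remark 1.1]{Y}, and whether $k=3$ can be allowed \cite[Remark 1.4]{Y}. We answer both questions, and we find the exact range of decay rates for his class of equations, which is $\gamma_\pm\geq2/3$.

\subsection{Background}
Small and localized data for \eqref{qwe} may lead to blowup \cite{J2}. The weak null condition of Lindblad and Rodnianski \cite{LR} asks that H\"ormander's asymptotic equations \cite{H} have global solutions of at most exponential growth. The model case is
\begin{equation}\label{model}
g^{\alpha\beta}(u)\pa_\alpha\pa_\beta u=0,\qquad M=1,
\end{equation}
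for which small data global existence is due to Alinhac \cite{A3} and Lindblad \cite{L}. Kadar \cite{K} showed that undifferentiated cubic terms can cause blowup in the forward problem even under the weak null condition.

For semilinear equations, solutions with prescribed radiation fields were constructed by Lindblad and Schlue \cite{LS1,LS2} and by Bernhardt, Schlue and Yu \cite{BSY}. Kadar and Kehrberger \cite{KK} developed a scattering theory for quasilinear equations with slowly decaying data near spacelike infinity. Their region does not include timelike infinity. Modified wave operators for \eqref{model} were constructed in \cite{Y1} for compactly supported scattering data. To our knowledge, \cite{Y} is the most general result for \eqref{qwe} in the whole half space $t\geq0$.

The forward problem shows why slow decay matters. The scattering data of a solution to \eqref{model} with $C_c^\infty$ initial data of size $\eps$ are $O(\lra q^{-1+C\eps})$ by \cite{Y2}. If the null condition fails, they are $O(\lra q^{-1-})$ only for the zero solution \cite{Y3}. So even the range $\gamma_->1$ misses these scattering data.

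\subsection{The geometric reduced system}
Write
\[g^{\alpha\beta}=m^{\alpha\beta}+g_0^{\alpha\beta}\cdot u+g_0^{\alpha\beta\lambda}\cdot\pa_\lambda u+O(|u|^2+|\pa u|^2).\]
For $\omega\in\mathbb S^2$ and $\om=(-1,\omega)$, define two vectors and a symmetric bilinear map by
\[
G_2=g_0^{\alpha\beta}\om_\alpha\om_\beta,\qquad
G_3=g_0^{\alpha\beta\lambda}\om_\alpha\om_\beta\om_\lambda,\qquad
F(p,p)=\om_\alpha\om_\beta f_2^{\alpha\beta}(0)(p,p).
\]
Yu's geometric reduced system for $(\mu,U)(s,q,\omega)$ is
\begin{equation}\label{grs}
\left\{\begin{aligned}
\pa_s(\mu U_q)&=-\tfrac14F(\mu U_q,\mu U_q),\\
\pa_s\mu&=\tfrac14\mu^2G_2\cdot U_q-\tfrac18\mu^2G_3\cdot\pa_q(\mu U_q).
\end{aligned}\right.
\end{equation}
It comes from the ansatz $u\approx\eps r^{-1}U(s,q,\omega)$, where $x=r\omega$, the function $q$ solves the eikonal equation, and $\mu=q_t-q_r$. Throughout the paper
\[s=\eps\ln t-\delta,\]
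with a fixed $\delta\geq0$.

\subsection{The main results}
Let $\gamma_\pm>0$. We write $\gamma_{\sgn q}$ for $\gamma_+$ if $q\geq0$ and for $\gamma_-$ if $q<0$. A smooth solution to \eqref{grs} on $[-\delta,\infty)\times\R\times\mathbb S^2$ is \emph{$(\gamma_+,\gamma_-)$-admissible} if
\begin{gather}
C^{-1}e^{-Cs}\leq-\mu\leq Ce^{Cs},\label{a1}\\
|\pa_s^a\pa_q^b\pa_\omega^c(\mu+2,U_q)|\lesssim_{a,b,c}e^{C_{a,b,c}s}\lra q^{-b-\gamma_{\sgn q}}\quad\text{for all }a,b,c\geq0,\label{a2}\\
|\mu U_q|+|G_3||\mu\pa_q(\mu U_q)|+\lra q|G_2||\pa_q(\mu U_q)|\lesssim1,\label{a3}\\
|\mu_q|\lesssim\lra s\lra q^{-1-\gamma_{\sgn q}}|\mu|.\label{a4}
\end{gather}
These conditions follow from those in \cite{Y}, and they remain true when $\gamma_\pm$ are decreased. Let $Z^I$ denote a product of $|I|$ translations, rotations, boosts and scalings. Set
\[\tau=2+t+\tfrac12\lra x\sim1+t+r.\]

\begin{thm}\label{t1}
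Assume \eqref{f}. Let $(\mu,U)$ be $(\gamma,\gamma)$-admissible, where
\begin{equation}\label{range}
0<\gamma<1,\qquad\gamma\geq\frac2{k-1},\qquad\gamma>\frac1l.
\end{equation}
Fix $N\geq2$ and $0<\sigma<\min\{\gamma,l\gamma-1\}$. For all sufficiently small $\eps>0$, there are a global $C^N$ solution $u$ to \eqref{qwe} and a $C^N$ change of variables
\[(t,y)\mapsto(t,x)=(t,y+\xi(t,y)\omega),\qquad\omega=y/|y|,\]
with the following properties. Set $q=|y|-t$. Let $\pa$ act in the variables $(t,x)$, let $Z$ act in the variables $(t,y)$, and let $|I|\leq N-1$.
\begin{enumerate}[\rm(i)]
\item The function $\xi$ is supported in $\{t\geq1,\ |q|\leq t/2\}$. For all $t\geq 0$,
\[
|Z^Iu|\lesssim\eps\tau^{-\gamma+C\eps},\qquad
|Z^I\pa u|\lesssim\eps\tau^{-1+C\eps}\lra q^{-\gamma},\qquad
|Z^I\xi|\lesssim\tau^{1-\gamma+C\eps}.
\]
\item There is $c>0$ such that, for $t\geq1$ and $|q|\leq ct$,
\begin{align*}
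\Big|Z^I\Big(\pa_\alpha u+\frac\eps{2r}\om_\alpha(\mu U_q)(s,q,\omega)\Big)\Big|&\lesssim\eps t^{-1-\sigma+C\eps}\lra q^{\sigma-\gamma},\\
|Z^I(q_t-q_r-\mu(s,q,\omega))|&\lesssim t^{-\sigma+C\eps}\lra q^{\sigma-\gamma},\\
|g^{\alpha\beta}(u,\pa u)\pa_\alpha q\,\pa_\beta q|&\lesssim t^{-N}.
\end{align*}
\end{enumerate}
All constants are independent of $\eps$. If $g\equiv m$ and $\mu\equiv-2$, then $\xi\equiv0$ and $q=r-t$.
\end{thm}

\begin{rmkn}
For $(k,l)=(4,2)$, the theorem applies to every admissible solution with $\gamma_\pm\geq2/3$. If $f_0$ and $f_1^\alpha$ vanish, we may take $k$ and $l$ as large as we wish, and it applies for all $\gamma_\pm>0$.
\end{rmkn}

\begin{rmkn}
The profile may depend on $\eps$ and have finite regularity. The proof only needs each bound in \eqref{a1}--\eqref{a4} to hold uniformly once $\eps$ is small in terms of the number of derivatives. Hence Theorem \ref{t1} covers the scattering data obtained for \eqref{model} in \cite{Y2}; see \cite[Section 1.2.3]{Y3} for their bounds.
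\end{rmkn}

\begin{rmkn}
By \eqref{grs} and \eqref{a3} we have $|\pa_s(\mu U_q)|\lesssim|\mu U_q|$. So $|\mu U_q|\gtrsim e^{-Cs}$ at each $(q,\omega)$ where it is initially nonzero. By (ii), every fixed profile with $U_q\not\equiv0$ yields $u\not\equiv0$ for small $\eps$.
\end{rmkn}

When $\gamma_\pm>1$, we can describe $u$ itself, using the same optical function as \cite{Y}. In $\cD=\{t\geq1,\ t/2\leq r\leq3t/2\}$, let $\tilde q$ solve
\begin{equation}\label{qY}
(\pa_t-\pa_r)\tilde q=\mu(s,\tilde q,\omega),\qquad\tilde q=r-t\quad\text{on }r=t/2.
\end{equation}

\begin{thm}\label{t2}
Assume \eqref{f}. Let $(\mu,U)$ be $(\gamma_+,\gamma_-)$-admissible with $\gamma_\pm>1$ and $\gamma_-\neq2$, normalized by $U\to0$ as $q\to-\infty$. If $k=3$, assume in addition that
\begin{equation}\label{bdd}
\sup_{s,q,\omega}|\pa_s^a\pa_\omega^cU|<\infty\qquad\text{for }a+c\leq2.
\end{equation}
Fix $N\geq2$. For all sufficiently small $\eps>0$, there is a global $C^N$ solution $u$ to \eqref{qwe} such that, for $|I|\leq N$ and with $Z$ acting in $(t,x)$,
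\begin{multline}\label{t2e}
|Z^I(u-\eps r^{-1}U(s,\tilde q,\omega))|1_{\cD}+|Z^Iu|1_{\cD^c}\\
\lesssim\eps\tau^{C\eps}\big(\tau^{-\gamma_-}+\tau^{-2}\lra{r-t}^{2-\gamma_-}1_{r<t}+\tau^{-2}\lra{r-t}1_{r\geq t}\big).
\end{multline}
\end{thm}

\begin{rmkn}
The case $\gamma_-=2$ is covered by decreasing $\gamma_-$. For $\gamma_->2$, the pointwise and energy bounds of \cite[Theorem 1]{Y} follow from \eqref{t2e}, using $|\pa\phi|\lesssim\lra{r-t}^{-1}|Z\phi|$ and integration in $x$. On the light cone, the error improves from $\eps t^{-3/2+C\eps}$ to $\eps t^{-2+C\eps}$.
\end{rmkn}

\begin{rmkn}
The radial free wave with radiation field $U_q=A(q)$ is
\[\eps r^{-1}\int_{-r-t}^{r-t}A(q)\,dq.\]
Take $A=\lra q^{-\gamma_-}$. For $\gamma_->1$, this shows that the term $\tau^{-\gamma_-}$ in \eqref{t2e} is needed. For $\gamma_-\leq1$, we get $ru\to\infty$ on the light cone. This is why Theorem \ref{t1} describes $\pa u$ and not $u$.
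\end{rmkn}

Neither the bound $\gamma\geq 2/(k-1)$ for even $k$ nor the assumption \eqref{bdd} can be dropped.

\begin{thm}\label{t3}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $k\geq4$ be even and $0<\gamma<2/(k-1)$. Let $A\geq0$ be a smooth function on $\R$, equal to $\lra q^{-\gamma}$ near one end and to $0$ near the other. Then $(\mu,U_q)=(-2,A)$ is admissible for $\Box u=-u^k$, with exponent $\gamma$ at the first end and any exponent at the other. For no $\eps>0$ is there a global $C^2$ solution such that, for each $q$,
\[(\pa_t-\pa_r)(ru)\big|_{r=t+q}\to-2\eps A(q)\quad\text{as }t\to\infty,\text{ uniformly in }\omega.\]
\item The system
\begin{equation}\label{cubic}
\Box u_1=0,\quad\Box u_2=-2\pa_tu_1\pa_tu_2,\quad\Box u_3=2(\pa_tu_2)^2,\quad\Box u_4=-u_3u_4^2
\end{equation}
has a profile $(-2,U)$ which is $(3,3)$-admissible, also in the sense of \cite{Y}, and has the following property. For no $\eps>0$ is there a global $C^2$ solution such that $v=u-\eps r^{-1}U(s,r-t)1_{r>t/2}$ satisfies
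\begin{equation}\label{weak}
|v|+\lra{r-t}|\pa v|\lesssim t^{-7/5}\lra{r-t}^{1/2}\qquad\text{for large }t,\ r\leq3t/2,\ r\neq t/2.
\end{equation}
\end{enumerate}
\end{thm}

The conclusion of \cite[Theorem 1]{Y} implies \eqref{weak} for small $\eps$. So that theorem does not extend to $k=3$.

\begin{rmkn}
Two points are left open. We keep the uniform bounds \eqref{a3} and \eqref{a4}, which are slightly weakened forms of assumptions in \cite{Y}, and we do not know whether they are necessary. We also do not prove uniqueness in the new range.
\end{rmkn}

We now outline the proofs. If $\gamma_-<1$, the interior produces a field of size $t^{-\gamma_-}$ on the light cone. This is larger than the radiation term, and it can move the characteristics by $t^{1-\gamma_-}$. We therefore treat the change of variables as an unknown, as in Alinhac's blowup system \cite{A1}. In Section \ref{s4} we correct the solution and the change of variables together. Each correction solves a flat wave equation, which removes the error at timelike and spacelike infinity, and then transport equations, which remove it at null infinity. Treating the asymptotic regions separately is a familiar idea; see \cite{HV,LS2}. Each step gains a fixed power of $\tau$, so the error eventually decays at any prescribed rate.

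The remainder can then be controlled by an energy estimate that loses a large power of $\tau$ and is commuted only with translations. This is done in Sections \ref{s5}--\ref{s7}. The weight is of the ghost weight type used in \cite{A2,L,Y}. The use of \eqref{a3} and \eqref{a4} in these estimates and the truncation of the error follow \cite{Y}. Theorem \ref{t3} is proved in Section \ref{s8}, by spherical means as in \cite{J1} and the test function method \cite{MP}.

\subsection{Examples}
For scalar equations with $G_3\equiv0$, admissibility follows from a sign condition.

\begin{cor}\label{cor}
Let $M=1$ and $G_3\equiv0$. Suppose that $|\pa_q^b\pa_\omega^cA_0|\lesssim_{b,c}\lra q^{-b-\gamma_{\sgn q}}$ for all $b,c$, and that $F(\omega)A_0(q,\omega)\leq0$. Then the solution to \eqref{grs} with $(\mu,U_q)|_{s=0}=(-2,A_0)$ is $(\gamma_+,\gamma_-)$-admissible, with $\delta=0$. In particular, it is the profile of a global solution for all small $\eps$ in each of the following cases:
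\begin{enumerate}[\rm(a)]
\item equation \eqref{model}, with any $A_0$ and $\gamma_\pm>0$;
\item $\Box u=u_t^2$, with $A_0\leq0$ and $\gamma_\pm>0$;
\item $\Box u=u_t^2\pm u^3$, with $A_0\leq0$ and $\gamma_\pm>1$.
\end{enumerate}
\end{cor}

\section{Preliminaries}\label{s2}

\subsection{Notation}
Constants never depend on $\eps$, which is chosen last. Until Section \ref{s5} we work in the variables $(t,y)\in[0,\infty)\times\R^3$, with $q=|y|-t$ and $\tau=2+t+\frac12\lra y$. For our changes of variables this is comparable to the $\tau$ of the introduction.

Let $L=\pa_t+\pa_{|y|}$ and $\pa_q=\pa_{|y|}$, and let $\nabla$ be the gradient on the unit sphere. These are the coordinate derivatives for $(t,q,\omega)$. The flat wave operator in $(t,y)$ is
\begin{equation}\label{box}
\Box=2(L+|y|^{-1})\pa_q-L^2+|y|^{-2}\Delta_\omega.
\end{equation}
Fix $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi=1$ on $[-\frac12,\frac12]$. For $0<c\leq3/4$ set
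\[\cC_c=\{t\geq1,\ |q|\leq ct\},\qquad\chi_c=\chi(q/(ct))(1-\chi(t/2)).\]
In $\cC_{3/4}$, estimates for products of the fields $Z$ are equivalent to estimates for products of $tL$, $\lra q\pa_q$ and $\nabla$. Outside $\cC_c$ we have $\lra q\sim\tau$, and they are equivalent to estimates for $\tau^j\pa_{t,y}^j$.

\subsection{Some function spaces}
The next definition follows \cite[Section 2.4]{Y}.

\begin{defn}
Let $\varphi>0$ be a weight. A family $h=h_\eps$ belongs to $S(\varphi)$ if, for every $N$, there is $C_N$ such that for $\eps<1/C_N$ we have $h\in C^N$ and
\[\sum_{|I|\leq N}|Z^Ih|\leq C_N\tau^{C_N\eps}\varphi.\]
The same notation is used on subregions.
\end{defn}

We have $S(\varphi)S(\varphi')\subset S(\varphi\varphi')$. Any derivative gains $\lra q^{-1}$. In $\cC_{3/4}$, the derivatives $L$ and $|y|^{-1}\nabla$ gain $\tau^{-1}$. A smooth function of uniformly bounded elements of $S(1)$ lies in $S(1)$. So does $1/h$, if $h\in S(1)$ and $h\gtrsim\tau^{-C\eps}$. On a fixed bounded set all our weights are comparable to $1$, so decay rates need only be checked for large $\tau$.

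We prove Theorems \ref{t1} and \ref{t2} together, with the following exponents.
\begin{itemize}
\item Case A (Theorem \ref{t1}): $\gamma_\pm=\gamma$ and $\beta_\pm=\gamma-\sigma$.
\item Case B (Theorem \ref{t2}): $\gamma=\sigma=1$, $\beta_+=0$ and $\beta_-=\gamma_--1$.
\end{itemize}
Set
\[\Lambda=\lra q^{-\beta_{\sgn q}},\qquad\Theta=\tau^{-\beta_-}+\tau^{-1}\lra q\Lambda,\qquad\kappa_0=\min\{\gamma,\beta_-\}.\]
Since $\lra q\lesssim\tau$, in both cases
\begin{equation}\label{wts}
\begin{gathered}
\tau^{-1}\Lambda\leq\Theta\lesssim\Lambda\leq1,\qquad
\lra q^{-\gamma}\Theta\lesssim\tau^{-\kappa_0}\Lambda,\\
\tau^{-\sigma}\Theta\lesssim\tau^{-\gamma},\qquad
\tau^{-\sigma}\Lambda\lesssim\lra q^{-\gamma}.
\end{gathered}
\end{equation}
Outside $\cC_c$ we have $\Theta\sim\Lambda$. Fix $\kappa>0$ such that $10\kappa$ is less than each of the positive numbers
\[\sigma,\quad\kappa_0,\quad(l-1)\gamma+\kappa_0-1,\quad|1-\beta_\pm|,\quad|1-\gamma_\pm|,\]
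and such that $\sigma+j\kappa+\beta_-\neq1$ for all integers $j\geq0$. In particular $10\kappa<l\gamma-1$. For $n\geq\sigma$ define
\begin{align*}
\cB&=\{h\in S(\tau^{-\gamma}):\ \pa_{t,y}h\in S(\tau^{-1}\lra q^{-\gamma})\},\\
\cW^n&=\{h\in S(\tau^{-n}\Theta):\ \pa_{t,y}h\in S(\tau^{-1-n}\Lambda)\},\qquad
\cE^n=S(\tau^{-2-n}\Lambda).
\end{align*}
These spaces will contain the solution, the corrections and the errors, respectively. By \eqref{wts} and Leibniz's rule,
\begin{equation}\label{mod}
\cW^n\subset\cB,\qquad\cB\cdot\cW^n\subset\cW^{n+\kappa_0},\qquad S(\tau^{-1-n}\lra q\Lambda)\subset\cW^n.
\end{equation}

At the endpoint $\gamma=2/(k-1)$ the term $f_0$ is scale critical, and we need a few bounds without the factor $\tau^{C\eps}$. For these we set
\[\gamma_*=\frac2{k-1}\leq\gamma,\qquad\sigma_*=\tfrac12\min\{\sigma,\gamma_*\},\qquad\Lambda_*=\tau^{-2-\sigma_*}\lra q^{\sigma_*-\gamma_*}.\]
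For small $\eps$,
\begin{equation}\label{star}
\tau^{-2-\gamma_*}+\tau^{-2-\sigma}\Lambda+\tau^{-3}\lra q^{1-\gamma_*}(1+\tau^{C\eps}\lra q^{-\kappa})\lesssim\Lambda_*.
\end{equation}
In particular, every element of $\cE^{\sigma+\kappa}$ is $O(\Lambda_*)$.

\subsection{Transport equations and flat wave equations}

\begin{lem}\label{ode}
In $\cC_c$ the following hold.
\begin{enumerate}[\rm(a)]
\item Let $D\in\eps S(\tau^{-1})$ be matrix valued, with $|D|\leq C\eps/t$. If $n>0$ and $h\in S(\tau^{-1-n}\varphi(q))$, then $Lz=Dz+h$ has a solution $z\in S(\tau^{-n}\varphi(q))$.
\item If $h\in\cW^n$ and $n+\beta_-\neq1$, then $Lz=h$ has a solution with $z/t\in\cW^n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $t'\geq t$, the propagator $\Pi(t,t')$ is bounded by $(t'/t)^{C\eps}$. By Duhamel's formula and induction, its derivatives with respect to $\lra q\pa_q$ and $\nabla$ are $O((t')^{C\eps})$. Take $z=-\int_t^\infty\Pi(t,t')h(t')\,dt'$ and differentiate under the integral. Derivatives with respect to $tL$ are given by the equation.

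(b) If $n+\beta_->1$, take $z=-\int_t^\infty h\,dt'$. Otherwise we are in Case A, where $\Theta\sim\tau^{-\beta_-}$, and we take
\[z=\int_1^th(t',0,\omega)\,dt'-\int_0^q\int_t^\infty h_q(t',q',\omega)\,dt'dq'.\]
In both cases $z\in S(\tau^{1-n}\Theta)$ and $z_q=-\int_t^\infty h_q\,dt'\in S(\tau^{-n}\Lambda)$.
\end{proof}

The advanced solution to $\Box\phi=h$ is
\[\cA h(t,y)=-\frac1{4\pi}\int_{\R^3}\frac{h(t+|z|,y+z)}{|z|}\,dz.\]

\begin{lem}\label{kir}
Let $n>0$, $0\leq b_+\leq b_-$, $b_+<1$ and $b_-\neq1$. If $|h|\leq\tau^{-2-n}\lra q^{-b_{\sgn q}}$, then
\[|\cA h|\lesssim\tau^{-n}\big(\tau^{-b_-}+\tau^{-1}\lra q^{1-b_{\sgn q}}\big),\]
locally uniformly in $n$. In particular $|\cA(\tau^{-2-n}\Lambda)|\lesssim\tau^{-n}\Theta$ and $|\cA\Lambda_*|\lesssim\tau^{-\gamma_*}$.
\end{lem}
\begin{proof}
The kernel has one sign, so we may replace $h$ by its radial majorant. The formula for radial solutions, written in null coordinates, gives
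\[|\cA h|\lesssim\frac1{|y|}\int_{-t-|y|}^{|y|-t}\lra{q'}^{-b_{\sgn q'}}dq'\int_{t+|y|}^\infty(1+v)^{-1-n}\,dv.\]
If $|y|\leq t/2$ or $\tau\lesssim1$, then $\lra{q'}\sim\tau$ on the first interval, which has length $2|y|$. Otherwise $|y|\sim\tau$ and we integrate directly.
\end{proof}

\begin{lem}\label{flat}
Let $n\geq\sigma$, $w\in\eps\cB$ and $E\in\eps\cE^n$. Assume $|w|\lesssim\eps\tau^{-\gamma_*}$ and $|E|\lesssim\eps\Lambda_*$. Then there is $w_1\in\eps\cW^n$ with $|w_1|\lesssim\eps\tau^{-\gamma_*}$ and
\[\Box w_1=f_0(w+w_1)-f_0(w)-E.\]
\end{lem}
\begin{proof}
Consider continuous functions with $|w_1|\leq C_1\eps\tau^{-\gamma_*}$. For these, $|f_0'(w+w_1)|\lesssim_{C_1}\eps^2\tau^{-2}$. By Lemma \ref{kir} and \eqref{star}, the map $w_1\mapsto\cA(f_0(w+w_1)-f_0(w)-E)$ is a contraction of this ball if $C_1$ is large and $\eps$ is small. Let $w_1$ be its fixed point.

To estimate derivatives, first replace $E$ by $\chi(\tau/T)E$. The fixed point then solves a backward Cauchy problem with zero data. It has compact support in $\{t\geq0\}$, and it has any prescribed regularity for small $\eps$. We claim that $|Z^Iw_1|\lesssim\eps\tau^{-n+C_I\eps}\Theta$, uniformly in $T$.

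Suppose this is known for shorter multiindices. In $Z^I(f_0(w+w_1)-f_0(w))$, the top order term is $f_0'(w+w_1)Z^Iw_1$. Every other term contains a factor $Z^{I'}w_1$ with $|I'|<|I|$. Its coefficient is $O(\tau^{-2+C\eps})$, because $(k-1)\gamma\geq2$. Since $[\Box,Z]$ is a multiple of $\Box$,
\[|\Box Z^Iw_1|\leq C\eps^2\tau^{-2}|Z^Iw_1|+C\eps\tau^{-2-n+C_I\eps}\Lambda.\]
By Lemma \ref{kir} and $\Theta\lesssim\Lambda$, the finite number $Y=\sup|Z^Iw_1|/(\tau^{-n+C_I\eps}\Theta)$ satisfies $Y\leq C\eps^2Y+C\eps$. This proves the claim, and it shows that $\Box w_1\in\eps\cE^n$.

In $\cC_{3/4}$, formula \eqref{box} now gives
\[2L(|y|\pa_qw_1)=|y|(\Box+L^2-|y|^{-2}\Delta_\omega)w_1\in\eps S(\tau^{-1-n}\Lambda).\]
Integrating from $t=\infty$, we get $\pa_qw_1\in\eps S(\tau^{-1-n}\Lambda)$. The remaining derivatives, and all derivatives outside $\cC_{3/4}$, gain $\tau^{-1}$. Hence $w_1\in\eps\cW^n$ uniformly in $T$. Finally let $T\to\infty$. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence converges to the original fixed point, which inherits the bounds.
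\end{proof}

\section{Global solutions to the geometric reduced system}\label{s3}

Set $A=-\frac12\mu U_q$ and $J_0=-2/\mu$. Then \eqref{grs} becomes
\begin{equation}\label{grs2}
2A_s=F(A,A),\qquad2\pa_sJ_0=J_0G_2\cdot A+G_3\cdot A_q,\qquad U_q=J_0A.
\end{equation}
Let $q_*=0$ in Case A and $q_*=-\infty$ in Case B. Theorem \ref{t1} involves only $U_q$, so in both cases we may take
\[U=\int_{q_*}^qJ_0A\,dq'.\]
We also set
\[X=\int_{q_*}^q(J_0-1)\,dq',\qquad\vartheta=\lra q^{1-\sigma}\Lambda\leq\lra q^{1-\gamma}.\]
Integrating the second equation of \eqref{grs2} gives
\begin{equation}\label{Xs}
2X_s=G_2\cdot U+G_3\cdot(A-A|_{q=q_*}).
\end{equation}

\begin{lem}\label{prof}
In $\cC_{3/4}$ we have $A,J_0-1\in S(\lra q^{-\gamma_{\sgn q}})$, $J_0\gtrsim t^{-C\eps}$ and $U,X\in S(\vartheta)$. Moreover,
\begin{equation}\label{sharpU}
|U|\lesssim t^{1-\gamma_*},\qquad t^{-3}|\pa_s^a(\lra q\pa_q)^b\nabla^cU|\lesssim\Lambda_*\quad\text{for }a+b+c\leq2.
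\end{equation}
\end{lem}
\begin{proof}
The first statements follow from \eqref{a1} and \eqref{a2}. We claim that the derivatives of $U$ in \eqref{sharpU} are $O(\lra q^{1-\gamma_*}(1+t^{C\eps}\lra q^{-\kappa}))$.

In Case A, \eqref{grs2} shows that $\pa_sU_q$ satisfies \eqref{a2} with exponent $2\gamma$. Thus $U-U|_{s=-\delta}\in S(\lra q^{1-\gamma-\kappa})$, while the derivatives of $U|_{s=-\delta}$ are $O(\lra q^{1-\gamma})$. In Case B with $k\geq4$, we use $U\in S(1)$ and $1-\gamma_*\geq\kappa$. In Case B with $k=3$, we use \eqref{bdd} if $b=0$ and \eqref{a2} if $b\geq1$.

The claim and \eqref{star} give the second bound in \eqref{sharpU}. The first follows from the claim if $k\geq4$, and from \eqref{bdd} if $k=3$.
\end{proof}

\section{Construction of an approximate solution}\label{s4}

\subsection{Setup}
By a \emph{pair} we mean functions $(w,\xi)$ of $(t,y)$ such that
\[w\in\eps\cB,\qquad\xi/t\in\cB,\qquad\operatorname{supp}\xi\subset\cC_{1/2},\qquad J:=1+\xi_q\gtrsim\tau^{-C\eps}.\]
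The map $\Phi(t,y)=(t,y+\xi\omega)$ is increasing on each ray and is the identity outside $\cC_{1/2}$. So it is a diffeomorphism which preserves $\cC_{1/2}$. We set $u=w\circ\Phi^{-1}$ and regard functions of $(t,x)$ as functions of $(t,y)$. The symbols $\pa_\alpha$ and $\pa_r$ refer to $(t,x)$, while $\Box$ is the operator \eqref{box} in this section.

Differentiating $r=t+q+\xi$ gives $\pa_r=J^{-1}\pa_q$, $\pa_\alpha q=J^{-1}\ell_\alpha$ and
\begin{equation}\label{chain}
\pa_\alpha=\ell_\alpha\pa_r+\bar\pa_\alpha,\qquad\bar\pa_0=L,\quad\bar\pa_i=r^{-1}\nabla_i,\qquad\ell_\alpha=\om_\alpha-\bar\pa_\alpha\xi.
\end{equation}
Thus $\ell-\om\in S(\tau^{-\gamma})$, the operator $\pa_\alpha$ gains $\lra q^{-1}$, and $\pa u\in\eps S(\tau^{-1}\lra q^{-\gamma})$. To each pair we attach
\[\cN=\cN(u)=g^{\alpha\beta}\pa_\alpha\pa_\beta u-f,\qquad H=g^{\alpha\beta}\ell_\alpha\ell_\beta,\qquad p=\pa_ru=w_q/J,\]
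where $g$ and $f$ are evaluated at $(u,\pa u)$.

Our first approximation is
\[w^0=\eps\chi_{1/2}U/t,\qquad\xi^0=\chi_{1/2}(1-\chi(t/T_0))X,\]
and we write $p^0=\eps A/t$. The function $1+\xi^0_q$ is a convex combination of $1$ and $J_0$, plus a term $O(t^{-\gamma+C\eps})$ supported in $t\geq T_0/2$. So $(w^0,\xi^0)$ is a pair if $T_0$ is large. For this pair, $J=J_0$ and $p=p^0$ in $\cC_{1/4}\cap\{t\geq T_0\}$.

\begin{defn}\label{order}
A pair has \emph{order} $n\geq\sigma$ if
\[w-w^0\in\eps\cW^\sigma,\qquad(\xi-\xi^0)/t\in\cW^\sigma,\qquad|w|\lesssim\eps\tau^{-\gamma_*},\]
and if, for some $c\in(0,1/4]$, we have $H\in\cW^n$ in $\cC_c$ and
\[E:=\cN-\chi_cH\pa_rp\in\eps\cE^n,\qquad|E|\lesssim\eps\Lambda_*.\]
\end{defn}

\begin{prop}\label{app}
For each integer $j\geq0$ there is a pair of order $\sigma+j\kappa$. If $g\equiv m$ and $\mu\equiv-2$, it can be chosen with $\xi\equiv0$.
\end{prop}

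We first compute the equation in the new variables. We then treat $j=0$ in Section \ref{s43} and the inductive step in Section \ref{s44}.

\subsection{The equation in the new variables}
In $\cC_{3/4}$ we use the following schematic notation.
\begin{itemize}
\item $\bz$ is a component of $(tL,\nabla)^{\leq2}(w,\xi/t,p)$. Thus $\bz\in\cB$.
\item $\bp$ is a component of $(tL,\nabla)^{\leq2}(p,w/t)$. Thus $\bp\in\eps S(\tau^{-1}\lra q^{-\gamma})$.
\item $\bc$ is a smooth function of $(\bz,1/t,q/t,\omega)$ on the set where $r/t=1+q/t+\xi/t\geq1/4$.
\end{itemize}
The arguments of $\bc$ are uniformly bounded. So $\bc\in S(1)$ and $\pa_{t,y}\bc\in S(\tau^{-1})$, and multiplication by $\bc$ preserves $\cW^n$.

\begin{lem}\label{struct}
In $\cC_{3/4}$ we have $\cN=H\pa_rp+\cP$, and
\begin{align}
H&=-2L\xi+G_2\cdot w+G_3\cdot p+\cQ,\label{H}\\
\cP&=\Box w+2(L+|y|^{-1})(p-w_q)-F(p,p)-f_0(w)+\cR.\label{P}
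\end{align}
Here $\cQ$ is a finite sum of terms $\bc\bz\bz$ and $\bc t^{-1}\bz$. The term $\cR$ is a finite sum of terms $\bc t^{-1}\bp\bz$, $\bc\bp\bp\bz$ and $\bc\bp w^l$, where $w^l$ is a monomial of degree $l$.
\end{lem}
\begin{proof}
We have $\pa_\beta u=\ell_\beta p+\bar\pa_\beta w$ and $\pa_r\pa_\beta u=\pa_\beta p-r^{-1}d_\beta$, where $d_0=0$ and $d_i=r^{-1}(\nabla_iw-p\nabla_i\xi)$. Applying \eqref{chain} again,
\[\pa_\alpha\pa_\beta u=\ell_\alpha\ell_\beta\pa_rp+\ell_\alpha\bar\pa_\beta p+\ell_\beta\bar\pa_\alpha p+p\,\bar\pa_\alpha\ell_\beta+\bar\pa_\alpha\bar\pa_\beta w-r^{-1}\ell_\alpha d_\beta.\]
Contract with $g^{\alpha\beta}$. The first term gives $H\pa_rp$, and the others have the form $t^{-1}\sum\bc\bp$. Setting $\bz=0$ in these coefficients amounts to taking $g=m$ and $\xi=0$. This gives
\[2(L+|y|^{-1})p-L^2w+|y|^{-2}\Delta_\omega w,\]
with an error $\sum\bc t^{-1}\bp\bz$. Now use \eqref{box}.

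Next, $\pa_\alpha u=\om_\alpha p+\sum\bc\bz p+\bar\pa_\alpha w$. The last term is both of the form $\sum\bc\bp$ and of the form $\sum\bc t^{-1}\bz$. Inserting this in \eqref{f} completes the proof of \eqref{P}. Finally,
\[m^{\alpha\beta}\ell_\alpha\ell_\beta=-2L\xi-(L\xi)^2+r^{-2}|\nabla\xi|^2,\]
and \eqref{H} follows from the Taylor expansion of $g$.
\end{proof}

\begin{lem}\label{incr}
Let $(w,\xi)$ and $(w+\dot w,\xi+\dot\xi)$ be pairs, and denote the increment of any quantity by a dot. Let $n\geq\sigma$. In any region where $\dot w\in\eps\cW^n$ and $\dot\xi/t\in\cW^n$, the following hold.
\begin{enumerate}[\rm(a)]
\item In $\cC_{3/4}$, we have $\dot p\in\eps S(\tau^{-1-n}\Lambda)$, $\dot\cQ\in\cW^{n+\kappa}$ and $\dot\cR\in\eps\cE^{n+\kappa}$.
\item Outside any fixed $\cC_c$, we have $\dot\cN-\Box\dot w+f_0(w+\dot w)-f_0(w)\in\eps\cE^{n+\kappa}$.
\end{enumerate}
\end{lem}
\begin{proof}
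(a) We have $\dot J\in S(\tau^{-n}\Lambda)$ and
\begin{equation}\label{pdot}
(J+\dot J)\dot p=\dot w_q-p\dot J.
\end{equation}
Hence $\dot{\bp}\in\eps S(\tau^{-1-n}\Lambda)$ and $\dot\bz,\dot\bc\in\cW^n$. The claim for $\dot\cQ$ follows from \eqref{mod}.

By \eqref{wts}, the increments of $\bc t^{-1}\bp\bz$ and $\bc\bp\bp\bz$ lie in
\[\eps S\big(\tau^{-2-n}(\tau^{-\gamma}\Lambda+\lra q^{-\gamma}\Theta)\big)\subset\eps\cE^{n+\kappa_0}.\]
The increment of $\bc\bp w^l$ lies in
\[\eps S\big(\tau^{-1-n-(l-1)\gamma}(\tau^{-\gamma}\Lambda+\lra q^{-\gamma}\Theta)\big)\subset\eps\cE^{n+(l-1)\gamma+\kappa_0-1}.\]
Both spaces are contained in $\eps\cE^{n+\kappa}$.

(b) Here $\lra q\sim\tau$. In $\cC_{3/4}\setminus\cC_c$ we have $H\in S(\tau^{-\gamma})$ and $\pa_rp\in\eps S(\tau^{-2-\gamma})$. Their increments lie in $S(\tau^{-n}\Lambda)$ and $\eps\cE^n$ respectively. So the increment of $H\pa_rp$ lies in $\eps\cE^{n+\gamma}$, as does that of $F(p,p)$. By \eqref{pdot}, $\dot p-\dot w_q\in\eps S(\tau^{-1-n-\gamma}\Lambda)$. The claim now follows from \eqref{P} and (a).

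Outside $\cC_{1/2}$ we have $x=y$. Up to smooth factors, $\cN-\Box w+f_0(w)$ is a sum of terms $w\,\pa^2w$, $\pa w\,\pa^2w$, $\pa w\,\pa w$ and $w^l\pa w$. The increments of the first three lie in $\eps\cE^{n+\gamma}$. That of the last lies in $\eps\cE^{n+l\gamma-1}$.
\end{proof}

We also note that, if $H\in\cW^n$ in $\cC_c$, then
\begin{equation}\label{EN}
\chi_cH\pa_rp\in\eps\cE^{n+\gamma}\qquad\text{outside any fixed }\cC_{c'}.
\end{equation}

\subsection{The first approximation}\label{s43}
We show that $(w^0,\xi^0)$ has order $\sigma$, with $c=1/4$. The bound $|w^0|\lesssim\eps\tau^{-\gamma_*}$ follows from \eqref{sharpU}. It gives $|f_0(w^0)|\lesssim\eps\Lambda_*$. Moreover,
\[f_0(w^0)\in\eps S(\tau^{-3}\vartheta)\subset\eps\cE^\sigma.\]
By Lemma \ref{prof}, for this pair $\bz\in S(\tau^{-1}\vartheta)$ and $\bp\in\eps S(\tau^{-1}\lra q^{-1}\vartheta)$. Therefore
\[\cQ\in S(\tau^{-2}\lra q\vartheta)\subset\cW^\sigma,\qquad
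\cR\in\eps S\big(\tau^{-3}\vartheta(\lra q^{-\gamma}+\lra q^{1-l\gamma})\big)\subset\eps S(\tau^{-3}\vartheta\lra q^{-\kappa}).\]
In $\cC_{1/4}\cap\{t\geq T_0\}$, equations \eqref{Xs} and \eqref{grs2} give
\begin{align*}
H&=\eps t^{-1}G_3\cdot A|_{q=q_*}+\cQ,\\
\cP&=2(|y|^{-1}-t^{-1})p^0-L^2w^0+|y|^{-2}\Delta_\omega w^0-f_0(w^0)+\cR.
\end{align*}
The first term of $H$ vanishes in Case B. In Case A it is independent of $q$ and lies in $S(\tau^{-1})$. Hence $H\in\cW^\sigma$.

In the first term of $\cP$ we may replace $p^0$ by $w^0_q=J_0p^0$, with an error in $\eps S(\tau^{-3}\vartheta\lra q^{-\kappa})$. The terms linear in $w^0$ then lie in $\eps S(\tau^{-3}\vartheta)$, and they are $O(\eps\Lambda_*)$ by \eqref{sharpU}. Elements of $\eps S(\tau^{-3}\vartheta\lra q^{-\kappa})$ are $O(\eps\Lambda_*)$ by \eqref{star}. Since $E=\cP$ in $\cC_{1/8}\cap\{t\geq2\}$, the bounds for $E$ hold in $\cC_{1/8}$.

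Outside $\cC_{1/8}$ we have $w^0\in\eps\cW^\sigma$ and $\xi^0/t\in\cW^\sigma$. Apply Lemma \ref{incr}(b) to the pairs $(0,0)$ and $(w^0,\xi^0)$, and use \eqref{EN}. This gives $E=\Box w^0-f_0(w^0)$ modulo $\eps\cE^{\sigma+\kappa}$. The bounds for $E$ again follow from Lemma \ref{prof}.

\subsection{Improving the approximation}\label{s44}
Let $(w,\xi)$ have order $n=\sigma+j\kappa$, with $c$ and $E$ as in Definition \ref{order}. By Lemma \ref{incr}(a), in $\cC_{1/4}$ we have
\begin{equation}\label{close}
J-J_0\in S(\tau^{-\sigma}\Lambda),\qquad p-p^0\in\eps S(\tau^{-1-\sigma}\Lambda).
\end{equation}
We construct a pair of order $n+\kappa$.

\emph{Step 1: the flat correction.} Let $w_1\in\eps\cW^n$ be given by Lemma \ref{flat}.

\emph{Step 2: the transport equations.} By \eqref{a3}, $|p^0|\lesssim\eps/t$. In $\cC_c$ we solve, in this order,
\begin{align}
(L+t^{-1})b&=F(p^0,\tilde p),\qquad\text{where }\tilde p=\pa_qw_1+b,\label{beq}\\
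2Lz&=G_2\cdot(J_0\tilde p+p^0z)+G_3\cdot\tilde p_q+H_q.\label{zeq}
\end{align}
Lemma \ref{ode}(a), applied to $tb$ and then to $z$, gives
\[b\in\eps S(\tau^{-1-n}\Lambda\lra q^{-\gamma}),\qquad\tilde p\in\eps S(\tau^{-1-n}\Lambda),\qquad z\in S(\tau^{-n}\Lambda).\]
The functions $\tilde p$ and $z$ are the intended increments of $p$ and $J$.

\emph{Step 3: the new pair.} Set
\[\eta=J_0b+(J_0-1)\pa_qw_1+p^0z,\qquad w_2=\chi_c\int_{-\infty}^q\chi_c\eta\,dq',\qquad\dot w=w_1+w_2.\]
Each term of $\eta$ lies in $\eps S(\tau^{-1-n}\Lambda\lra q^{-\gamma})$. The extra decay in $q$ is the source of the gain. We bound $\lra q^{-\gamma}$ by $\lra q^{-\kappa}$ and integrate, to obtain
\[w_2\in\eps S\big(\tau^{-n}(\tau^{-\beta_--\kappa}+\tau^{-1}\lra q^{1-\kappa}\Lambda)\big).\]
Together with the bound for $\eta$, this yields
\begin{equation}\label{w2}
w_2\in\eps\cW^n\cap\eps S(\tau^{-n-\kappa}\Lambda)\cap\eps S(\tau^{-\gamma-\kappa}).
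\end{equation}
By Lemma \ref{ode}(b) there is $\xi_1$ in $\cC_c$ with $\xi_1/t\in\cW^n$ and
\begin{equation}\label{xi1}
2L\xi_1=H+G_2\cdot\dot w+G_3\cdot\tilde p.
\end{equation}
Set $\dot\xi=\chi_c(1-\chi(t/T_1))\xi_1$. Then $|\dot J|\lesssim\tau^{-n+C\eps}$ uniformly in $T_1$, and $\dot J=0$ for $t\leq T_1/2$. So $|\dot J|\leq J/2$ for a large $T_1$ independent of $\eps$. Hence $(w+\dot w,\xi+\dot\xi)$ is a pair. It satisfies the first three conditions of Definition \ref{order}, by Lemma \ref{flat} and \eqref{w2}. We denote its quantities by primes and take $c'=c/2$.

\emph{Step 4: the errors near the light cone.} In $\cC_{c/2}\cap\{t\geq T_1\}$ we have
\[\dot w_q=J_0\tilde p+p^0z.\]
Differentiating \eqref{xi1} and comparing with \eqref{zeq} gives $L(\pa_q\xi_1-z)=0$. Both $\pa_q\xi_1$ and $z$ tend to zero as $t\to\infty$, so $\dot J=z$. By \eqref{pdot} and \eqref{close},
\[J_0(\dot p-\tilde p)=(J_0-J-\dot J)\dot p-(p-p^0)z\in\eps S(\tau^{-1-n-\sigma}\Lambda).\]
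Now \eqref{H}, \eqref{xi1} and Lemma \ref{incr}(a) give
\[H'=G_3\cdot(\dot p-\tilde p)+\dot\cQ\in\cW^{n+\kappa}.\]
In the same region $\cP=E$. By \eqref{P} and \eqref{close}, modulo $\eps\cE^{n+\kappa}$ we have
\begin{align*}
\cP'&\equiv E+\Box\dot w+2(L+|y|^{-1})(\tilde p-\dot w_q)-2F(p^0,\tilde p)-f_0(w+\dot w)+f_0(w)\\
&=(-L^2+|y|^{-2}\Delta_\omega)w_2+2(|y|^{-1}-t^{-1})b-\big[f_0(w+w_1+w_2)-f_0(w+w_1)\big].
\end{align*}
The second line uses the equation for $w_1$, \eqref{beq} and \eqref{box}. Its first and third terms lie in $\eps\cE^{n+\kappa}$ by \eqref{w2}. Its second term lies in $\eps S(\tau^{-3-n}\lra q^{1-\gamma}\Lambda)\subset\eps\cE^{n+\gamma}$. Thus $E'\in\eps\cE^{n+\kappa}$ in $\cC_{c/4}$.

\emph{Step 5: the error away from the light cone.} Outside $\cC_{c/4}$ we use \eqref{EN} and Lemma \ref{incr}(b). Modulo $\eps\cE^{n+\kappa}$,
\begin{align*}
E'&\equiv E+\Box\dot w-f_0(w+\dot w)+f_0(w)\\
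&=\Box w_2-\big[f_0(w+w_1+w_2)-f_0(w+w_1)\big]\equiv0,
\end{align*}
where the last step follows from \eqref{w2}. So $E'\in\eps\cE^{n+\kappa}$ everywhere, and $|E'|\lesssim\eps\Lambda_*$ by \eqref{star}.

If $g\equiv m$ and $\mu\equiv-2$, then $X$, $G_2$ and $G_3$ vanish. Inductively, $H$ and $\xi_1$ vanish at every step. This proves Proposition \ref{app}.\qed

\subsection{More pointwise estimates for $\ua$}
Let $(w,\xi)$ have order $n$ and set $\ua=w\circ\Phi^{-1}$. Then
\begin{equation}\label{uapp}
|\ua|\lesssim\eps\tau^{-\gamma_*},\qquad\cN(\ua)\in\eps S(\tau^{-n}).
\end{equation}
By \eqref{close}, $J\sim J_0$ in $\cC_{1/4}$. Outside $\cC_{1/8}$ we have $J\sim1$. From $\pa_\alpha\ua=\ell_\alpha p+\bar\pa_\alpha w$ and \eqref{close},
\begin{equation}\label{du}
\pa_\alpha\ua-\om_\alpha p^0\in\eps S(\tau^{-1-\sigma}\lra q^{\sigma-\gamma})\qquad\text{in }\cC_{1/4}.
\end{equation}

\begin{lem}\label{d2u}
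Let $P=\eps t^{-1}J^{-1}A_q1_{\cC_{1/4}}$. Then
\begin{gather*}
|\pa\ua|\lesssim\eps\tau^{-1},\qquad|\pa_\alpha\pa_\beta\ua-\om_\alpha\om_\beta P|\lesssim\eps\tau^{-1-2\kappa}\lra q^{-1},\\
|P|\lesssim\eps\tau^{-1+C\eps}\lra q^{-1},\qquad|G_3||P|\lesssim\eps\tau^{-1},\qquad|G_2||P|\lesssim\eps\tau^{-1}J^{-1}\lra q^{-1}.
\end{gather*}
\end{lem}
\begin{proof}
Outside $\cC_{1/4}$, use $\pa^i\ua\in\eps S(\tau^{-\gamma-i})$. In $\cC_{1/4}$, the first bound follows from \eqref{du} and $|A|\lesssim1$. For the second, apply $\pa_\beta$ to \eqref{du} and note that
\[\pa_\beta(\om_\alpha p^0)=\om_\alpha\ell_\beta P+\bar\pa_\beta(\om_\alpha p^0)=\om_\alpha\om_\beta P\mod\eps S(\tau^{-1-\gamma}\lra q^{-1}).\]
The bounds for $P$ follow from \eqref{a2}, \eqref{a3} and $J\sim J_0$.
\end{proof}

\section{Energy estimates and Poincar\'e's lemma}\label{s5}

We now work in the variables $(t,x)$, with $\tau=2+t+\frac12\lra x$. By \eqref{a4}, there is $B>2$ such that
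\begin{equation}\label{B}
|\pa_qJ_0|/J_0\leq(B-2)(1+\eps\ln t)\lra q^{-1-\gamma}.
\end{equation}
Let $\varsigma(q)=\int_q^\infty\lra{q'}^{-1-\gamma}dq'$, and set
\[N_0=N+5,\qquad K_0=2N+\gamma_-+5,\qquad K=2K_0+N_0+B,\qquad K_1=K+B+\sup\varsigma.\]
These numbers do not depend on the approximate solution. We now fix a pair of order $n\geq K_1+4$, with its functions $\ua$ and $q(t,x)$. For a large constant $\Gamma$, to be chosen next, and for $0\leq i\leq N_0$, define
\[W_i=\tau^{K-i+\varsigma(q)}\exp\big(-B\arsinh q-\Gamma\tau^{-\kappa}\big).\]
These weights are locally Lipschitz. They satisfy $\tau^{2K_0}\lesssim W_i\lesssim\tau^{K_1}$ and
\begin{equation}\label{dW}
\frac{dW_i}{W_i}=(K-i+\varsigma+\Gamma\kappa\tau^{-\kappa})\frac{d\tau}\tau-\theta\,dq,\qquad\theta=B\lra q^{-1}+\lra q^{-1-\gamma}\ln\tau.
\end{equation}
Fix $t_0\geq0$ and write
\[\norm\phi_i^2=\int_{t_0}^\infty\int_{\R^3}\tau^{-1}W_i|\phi|^2\,dxdt,\qquad\cT_\alpha=\pa_\alpha+\om_\alpha\pa_t.\]
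Suppose that $v$ satisfies
\begin{equation}\label{boot}
\sum_{i\leq N_0-1}|\pa^iv|\leq\eps^{1/2}\tau^{-2}\qquad\text{for }t\geq t_0.
\end{equation}
In this section and the next, $g^{\alpha\beta}$ stands for $g^{\alpha\beta}(\ua+v,\pa(\ua+v))$.

\begin{prop}\label{energy}
If $\Gamma$ is large and then $\eps$ is small, every $C^2$ function $\phi$ with compact support in $\{t\geq t_0\}$ satisfies, for $0\leq i\leq N_0$,
\[\mathbf E_i(\phi):=\int_{t=t_0}W_i|\pa\phi|^2dx+\norm{\pa\phi}_i^2+\norm{\tau^\kappa\lra q^{-1/2}\cT\phi}_i^2\lesssim\norm{\tau g^{\alpha\beta}\pa_\alpha\pa_\beta\phi}_i^2.\]
The constant is independent of $t_0$ and $v$.
\end{prop}
\begin{proof}
We may assume that $\phi$ is scalar. For a covector $\zeta$, set
\[e(\zeta)=\zeta_0g^{\alpha\beta}\phi_\alpha\phi_\beta-2\phi_tg^{\alpha\beta}\zeta_\alpha\phi_\beta.\]
Multiplying $g^{\alpha\beta}\pa_\alpha\pa_\beta\phi$ by $2W_i\phi_t$ and integrating by parts over $t\geq t_0$ gives
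\begin{equation}\label{id}
\int_{t=t_0}W_ie(dt)\,dx+\iint e(dW_i)=\iint W_i\big(2\phi_tg^{\alpha\beta}\pa_\alpha\pa_\beta\phi+D\big),
\end{equation}
where $D=2(\pa_\alpha g^{\alpha\beta})\phi_\beta\phi_t-(\pa_tg^{\alpha\beta})\phi_\alpha\phi_\beta$. Since $g-m=O(\eps^{1/2})$, both $e(dt)$ and $e(d\tau)$ are at least $\frac14|\pa\phi|^2$.

Outside a fixed bounded set we have $-2\leq\ell_0\leq-1/2$. There we put $\phi'_a=\phi_a-\ell_a\phi_t/\ell_0$ for $a=1,2,3$, and complete the square:
\[e(-dq)=J^{-1}\big(|\ell_0|g^{ab}\phi'_a\phi'_b-|\ell_0|^{-1}g^{\alpha\beta}\ell_\alpha\ell_\beta\,\phi_t^2\big).\]
In $\cC_c$ we have $g^{\alpha\beta}\ell_\alpha\ell_\beta=O(\tau^{-2})$, by $H\in\cW^n$ and \eqref{boot}. Outside $\cC_c$ this quantity is $O(\tau^{-\gamma+C\eps})$, and $\theta\lesssim\tau^{-1}\ln\tau$. Also $\phi'_a=\cT_a\phi+O(\tau^{-\gamma+C\eps}|\pa\phi|)$ and $\theta J^{-1}\gtrsim\tau^{-1+2\kappa}\lra q^{-1}$. It follows that
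\[\theta\,e(-dq)\geq c_1\tau^{-1+2\kappa}\lra q^{-1}|\cT\phi|^2-C_1\tau^{-1-\kappa}|\pa\phi|^2.\]
After increasing $C_1$, this also holds on the bounded set. The constant $C_1$ does not depend on $\Gamma$. If $\Gamma\kappa\geq4C_1$, then \eqref{dW} shows that the left side of \eqref{id} controls $\mathbf E_i(\phi)$.

By Lemma \ref{d2u} and \eqref{boot},
\begin{equation}\label{dg}
\pa_\nu g^{\alpha\beta}=\om_\nu\om_\lambda\,g_0^{\alpha\beta\lambda}\cdot P+O(\eps^{1/2}\tau^{-1}).
\end{equation}
Substitute $\phi_\alpha=-\om_\alpha\phi_t+\cT_\alpha\phi$ in $D$. The terms which contain $P$ but not $\cT\phi$ contain the factor $G_3\cdot P$. Hence
\[\tau|D|\lesssim\eps^{1/2}\big(|\pa\phi|^2+\tau^\kappa\lra q^{-1}|\cT\phi||\pa\phi|\big).\]
So $D$ contributes at most $C\eps^{1/2}\mathbf E_i(\phi)$ to \eqref{id}, and it can be absorbed. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

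\begin{lem}\label{poin}
For $\phi$ as above and $\Gamma$ large,
\[\int_{t=t_0}W_2|\phi|^2dx+\norm{(\tau^{-1}+J^{-1}\lra q^{-1})\phi}_0^2\lesssim\norm{\pa\phi}_0^2.\]
\end{lem}
\begin{proof}
We have $q_t<0$ outside a fixed bounded set. So \eqref{dW} gives $\pa_tW_2\geq\tau^{-1}W_2$ if $\Gamma$ is large. Integrating $\pa_t(W_2|\phi|^2)$, we find
\[\int_{t=t_0}W_2|\phi|^2dx+\norm{\tau^{-1}\phi}_0^2\leq2\norm{\tau^{-1}\phi}_0\norm{\phi_t}_0.\]
Thus both terms on the left are $O(\norm{\pa\phi}_0^2)$.

Where $\chi_{1/4}\neq1$ we have $J^{-1}\lra q^{-1}\lesssim\tau^{-1}$. It remains to treat $\psi=\chi_{1/4}\phi$, which satisfies $|\psi_r|\lesssim|\phi_r|+\tau^{-1}|\phi|$. In $\cC_{1/4}$ set $h=r^2\tau^{-1}W_0J_0^{-1}\lra q^{-1}$. By \eqref{dW} and \eqref{B}, for $B\eps\leq1$,
\[\pa_r\ln h\leq C\tau^{-1}-J^{-1}\big(\theta-|\pa_qJ_0|/J_0-\lra q^{-1}\big)\leq C\tau^{-1}-J^{-1}\lra q^{-1}.\]
Since $\int\pa_r(h|\psi|^2)\,dr=0$,
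\[\int hJ^{-1}\lra q^{-1}|\psi|^2dr\lesssim\int h|\psi|(|\psi_r|+\tau^{-1}|\psi|)\,dr.\]
Integrate in $(t,\omega)$, and use $J\sim J_0$ and the Cauchy--Schwarz inequality. We obtain $\norm{J^{-1}\lra q^{-1}\psi}_0\lesssim\norm{\psi_r}_0+\norm{\tau^{-1}\psi}_0\lesssim\norm{\pa\phi}_0$.
\end{proof}

\section{Continuity argument}\label{s6}

For large $T$, consider the backward Cauchy problem
\begin{equation}\label{veq}
\cN(\ua+v)=(1-\chi(\tau/T))\cN(\ua),\qquad v=0\quad\text{for }t\geq T.
\end{equation}
We use the standard local theory for quasilinear wave equations \cite[Chapter VI]{H}, \cite[Chapter I]{S}. For small $\eps$, the function $\ua$ has as many derivatives as we need. Then \eqref{veq} has a local $C^{N_0+2}$ solution, which extends backward with the same regularity as long as \eqref{boot} holds. The level sets of $\tau$ are spacelike, so $v=0$ for $\tau\geq T$ by finite speed of propagation.

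\begin{prop}\label{cont}
For $\eps$ small, independently of $T$, the solution to \eqref{veq} exists for all $t\geq0$, and
\begin{equation}\label{vb}
\sum_{i\leq N_0-1}|\pa^iv|\leq C\eps\tau^{-K_0}
\end{equation}
with $C$ independent of $T$.
\end{prop}
\begin{proof}
It suffices to prove \eqref{vb} for $t\geq t_0$ under the assumption \eqref{boot}. By Taylor's formula,
\begin{equation}\label{lin}
g^{\alpha\beta}\pa_\alpha\pa_\beta v=V^\lambda\pa_\lambda v+Vv+\mathcal Z-\chi(\tau/T)\cN(\ua).
\end{equation}
Here $\mathcal Z$ vanishes to second order in $(v,\pa v)$, and
\[V=\frac{\pa f}{\pa u}-\pa_\alpha\pa_\beta\ua\otimes\frac{\pa g^{\alpha\beta}}{\pa u},\qquad
V^\lambda=\frac{\pa f}{\pa(\pa_\lambda u)}-\pa_\alpha\pa_\beta\ua\otimes\frac{\pa g^{\alpha\beta}}{\pa(\pa_\lambda u)},\]
both evaluated at $(\ua,\pa\ua)$.

We first estimate these coefficients. By \eqref{uapp}, $|f_0'(\ua)|\lesssim\eps\tau^{-2}$. The rest of $\pa f/\pa u$ consists of terms $\ua^{l-1}\pa\ua$ and $\pa\ua\,\pa\ua$ with smooth factors. These lie in $\eps S(\tau^{-1-3\kappa}\lra q^{-1})$. Also $|\pa f/\pa(\pa u)|\lesssim|\ua|^l+|\pa\ua|\lesssim\eps\tau^{-1}$. The derivatives of $g$ differ from their values at the origin by elements of $S(\tau^{-\gamma})$. Lemma \ref{d2u} therefore gives
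\begin{align}
\tau|V|&\lesssim\eps(\tau^{-1}+J^{-1}\lra q^{-1}),\label{V}\\
\tau|V^\lambda\pa_\lambda\phi|&\lesssim\eps(|\pa\phi|+\tau^\kappa\lra q^{-1}|\cT\phi|).\label{Vl}
\end{align}
In \eqref{V} the leading coefficient is $-P\otimes G_2$. In \eqref{Vl} it is $P\otimes G_3$, after writing $\pa_\lambda=-\om_\lambda\pa_t+\cT_\lambda$. Similarly, $\pa_\alpha\pa_\beta\phi=\om_\alpha\om_\beta\phi_{tt}+O(|\cT\pa\phi|)$, so \eqref{dg} gives
\begin{equation}\label{top}
\tau|(\pa g^{\alpha\beta})\pa_\alpha\pa_\beta\phi|\lesssim\eps^{1/2}(|\pa^2\phi|+\tau^\kappa\lra q^{-1}|\cT\pa\phi|).
\end{equation}
For higher derivatives of the coefficients we only need
\begin{equation}\label{low}
V\in\eps S(\tau^{-1}\lra q^{-1}),\qquad V^\lambda,\ \pa[g^{\alpha\beta}(\ua,\pa\ua)]\in\eps S(\tau^{-1}).
\end{equation}

Now apply $\pa^i$ to \eqref{lin}, with $0\leq i\leq N_0$. In a term that is at least quadratic in $v$, other than the principal term, each factor has at most $i+1$ derivatives. All factors but one have at most $(N_0+3)/2\leq N_0-1$ derivatives. By \eqref{boot}, such terms are $O(\eps^{1/2}\tau^{-2}\sum_{j\leq i+1}|\pa^jv|)$. For the linear terms with $i+1$ derivatives on $v$, use \eqref{Vl} and \eqref{top}. For $Vv$ with $i=0$, use \eqref{V}. For all other linear terms use \eqref{low}, together with $\tau^{C\eps}(1+J)\lesssim\tau^\kappa$. We obtain
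\begin{multline*}
\tau|g^{\alpha\beta}\pa_\alpha\pa_\beta\pa^iv|\lesssim\eps^{1/2}\Big(|\pa^{i+1}v|+\tau^\kappa\lra q^{-1}|\cT\pa^iv|+\tau^\kappa\sum_{1\leq j\leq i}|\pa^jv|\\
+\tau^{i\kappa}(\tau^{-1}+J^{-1}\lra q^{-1})|v|\Big)+\eps\tau^{1-n}.
\end{multline*}

The growing factors are absorbed by the weights: $\tau^{2\kappa}W_i\leq W_{j-1}$ for $1\leq j\leq i$, and $\tau^{2i\kappa}W_i\leq W_0$. Also $\norm{\tau^{1-n}}_i\lesssim1$, since $n\geq K_1+4$. Let $\mathbf E$ be the sum of $\mathbf E_i(\pa^iv)$ over all derivatives of order $i\leq N_0$. It is finite because $v$ has compact support. Proposition \ref{energy} and Lemma \ref{poin} give
\[\mathbf E\leq C\eps\mathbf E+C\eps^2,\]
so $\mathbf E\lesssim\eps^2$. The same argument applies with any later time in place of $t_0$. Using Lemma \ref{poin} once more for $v$ itself,
\[\sum_{i\leq N_0+1}\int_{\R^3}\tau^{2K_0}|\pa^iv(t)|^2dx\lesssim\eps^2,\qquad t\geq t_0.\]
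Sobolev embedding on unit balls gives \eqref{vb}, which improves \eqref{boot}.
\end{proof}

\section{Limit as $T\to\infty$}\label{s7}

By \eqref{vb} and the Arzel\`a--Ascoli theorem, the solutions to \eqref{veq} converge in $C^{N_0-2}_{loc}$ along a sequence $T\to\infty$. Call the limit $v$. Then $u=\ua+v$ is a global solution to \eqref{qwe}. Each field $Z$, in either set of variables, is a combination of the $\pa_\alpha$ with coefficients in $S(\tau)$. Hence
\begin{equation}\label{Zv}
|Z^Iv|+|Z^I\pa v|\lesssim\eps\tau^{-N-\gamma_--4},\qquad|I|\leq N.
\end{equation}
This is smaller than every error term in Theorems \ref{t1} and \ref{t2}.

\subsection{Proof of Theorem \ref{t1}}
Part (i) follows from the definition of a pair and \eqref{Zv}.

For the first estimate in (ii), use \eqref{du} and
\[p^0+\frac\eps{2r}\mu U_q=\frac{\eps(q+\xi)A}{rt}\in\eps S(\tau^{-1-\gamma}).\]
For the second, use $q_t-q_r=-(2+L\xi)/J$, $\mu=-2/J_0$ and \eqref{close}. For the third, note that in $\cC_c$
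\[g^{\alpha\beta}(u,\pa u)\pa_\alpha q\,\pa_\beta q=J^{-2}\big(H+O(|v|+|\pa v|)\big),\]
and that $H\in\cW^n$ with $n>N$. The last statement is part of Proposition \ref{app}.\qed

\subsection{Proof of Theorem \ref{t2}}
We are in Case B, where $\vartheta=\Lambda$. Let $\rho=r-t$. Write $\tilde S(\varphi)$ for the class defined with the fields $Z$ in $(t,x)$, and with $\rho$ in place of $q$ in the weight. The right side of \eqref{t2e} is $\eps\tau^{-1+C\eps}\Theta$, evaluated at $\rho$. We show in three steps that $\ua$ agrees with the profile modulo $\eps\tilde S(\tau^{-1}\Theta)$.

\emph{Step 1.} Let $\dot w=w-w^0\in\eps S(\tau^{-1}\Theta)$ and $\dot\xi=\xi-\xi^0\in S(\Theta)$. For $0\leq\lambda\leq1$, the functions $(w^\lambda,\xi^\lambda)=(w^0+\lambda\dot w,\xi^0+\lambda\dot\xi)$ form a pair, with uniform bounds. The corresponding $u^\lambda=w^\lambda\circ(\Phi^\lambda)^{-1}$ satisfies
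\[\frac{d}{d\lambda}u^\lambda=(\dot w-p^\lambda\dot\xi)\circ(\Phi^\lambda)^{-1},\qquad\dot w-p^\lambda\dot\xi\in\eps S(\tau^{-1}\Theta),\]
where $p^\lambda=\pa_ru^\lambda$ in this step. Since $\xi^\lambda\in S(1)$, we have $|\rho-q|\lesssim\tau^{C\eps}$. So our weights at $\rho$ and at $q$ differ by a factor $O(\tau^{C\eps})$. By \eqref{chain}, a field $Z=Z^\alpha\pa_\alpha$ in $(t,x)$ equals $(Zq)\pa_q+Z^\alpha\bar\pa_\alpha$ in $\cC_{3/4}$, where
\[Zq=(Z\rho-Z^\alpha\bar\pa_\alpha\xi^\lambda)/(1+\xi^\lambda_q)\in S(\lra q).\]
Therefore composition with $(\Phi^\lambda)^{-1}$ maps $S(\varphi)$ to $\tilde S(\varphi)$ for our weights. Integrating in $\lambda$ gives $\ua-u^0\in\eps\tilde S(\tau^{-1}\Theta)$.

\emph{Step 2.} Let $Q(s,\cdot,\omega)$ be the inverse of $q\mapsto q+X(s,q,\omega)$. Set $\hat U=U(s,Q,\omega)$ and $Y=X_s(s,Q,\omega)$. By \eqref{a1}, \eqref{a2} and the chain rule, for all $\rho\in\R$,
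\begin{equation}\label{hat}
|\pa_s^a\pa_\rho^b\pa_\omega^c(\hat U,Y)|\lesssim e^{Cs}\lra\rho^{-b}\Lambda(\rho).
\end{equation}
For $|\rho|\leq t/8$ and $t$ large, $u^0=\eps t^{-1}\hat U(s,\rho,\omega)$. This differs from $\eps r^{-1}\hat U$ by an element of $\eps\tilde S(\tau^{-2}\lra\rho\Lambda)$. Elsewhere $\Lambda\sim\Theta$, so $u^0$ lies in $\eps\tilde S(\tau^{-1}\Theta)$, and so does $\eps r^{-1}\hat U$ within $\cD$.

\emph{Step 3.} It remains to show that $U(s,\tilde q,\omega)-\hat U(s,\rho,\omega)\in\tilde S(\Theta)$ in $\cD$. Put $d=\rho-\tilde q-X(s,\tilde q,\omega)$, so that $U(s,\tilde q,\omega)=\hat U(s,\rho-d,\omega)$. Use the coordinates $(\bar t,\rho,\omega)$ with $\bar t=t+r$. Since $J_0\mu=-2$, equation \eqref{qY} becomes
\[\pa_\rho d=\frac\eps{2t}Y(s,\rho-d,\omega),\qquad d|_{\rho=-\bar t/3}=-X(s,-\bar t/3,\omega).\]
By \eqref{hat}, $|d|\lesssim\tau^{C\eps}$. Thus $\Lambda(\rho-d)\lesssim\tau^{C\eps}\Lambda(\rho)$, and integrating again gives $|d|\lesssim\tau^{C\eps}\Theta$.

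Next apply products of $\bar t\pa_{\bar t}$ and $\nabla$ to the integral form of this equation, and argue by induction. The highest derivative of $d$ appears under the integral with a coefficient $O(\tau^{-1+C\eps}\lra\rho^{-1})$, whose integral is bounded. The other terms under the integral are $O(\tau^{-1+C\eps}\Lambda)$, and the boundary terms are $O(\tau^{-\beta_-+C\eps})$. Gronwall's inequality gives the bound $O(\tau^{C\eps}\Theta)$. Derivatives in $\rho$ are read from the equation. Hence $d\in\tilde S(\Theta)$, and the claim follows from \eqref{hat} and the fundamental theorem of calculus.\qed

\section{Examples}\label{s8}

\subsection{Scalar equations}
We prove Corollary \ref{cor}. The solution to \eqref{grs2} is
\[A=\frac{A_0}D,\qquad D=1-\tfrac12sFA_0\geq1,\qquad J_0=\exp\Big(\tfrac12G_2\int_0^sA\,ds'\Big).\]
Each derivative of $A$ satisfies the bound assumed for $A_0$, up to a polynomial in $s$. This gives \eqref{a1} and \eqref{a2}. We have $|A|\leq|A_0|$ and $|A_q|=D^{-2}|\pa_qA_0|\leq|\pa_qA_0|$, which gives \eqref{a3}. Finally, $\pa_qJ_0/J_0=\frac12G_2\int_0^sA_q\,ds'$ gives \eqref{a4}. Parts (a) and (b) now follow from Theorem \ref{t1}.

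For (c) we have $F=1$, and we must check \eqref{bdd}. Since $A_0$ has one sign, Taylor's formula on the sphere gives $|\nabla A_0|^2\lesssim|A_0|\lra q^{-\gamma_{\sgn q}}$. Therefore
\[|\nabla^2A|\lesssim|\nabla^2A_0|+sD^{-3}|\nabla A_0|^2\lesssim\lra q^{-\gamma_{\sgn q}}.\]
The other derivatives in \eqref{bdd} satisfy the same bound, because $A_s=A^2/2$ and $|\nabla A|\leq|\nabla A_0|$. Integrate in $q$ and apply Theorem \ref{t2}.\qed

\subsection{Sharpness of the decay rate}
Both parts of Theorem \ref{t3} use the following standard bound.

\begin{lem}\label{test}
Let $\mathcal K$ be a compact subset of an open set $\mathcal O\subset\R^{1+3}$, and let $j>1$. If $-\Box\phi\geq b|\phi|^j$ in $R\mathcal O$, with $b,R>0$, then
\[R^{-4}\int_{R\mathcal K}|\phi|\lesssim_{\mathcal K,\mathcal O,j}(bR^2)^{-1/(j-1)}.\]
\end{lem}
\begin{proof}
Let $\zeta$ be a high power of a rescaled cutoff, so that $\zeta=1$ on $R\mathcal K$, $\operatorname{supp}\zeta\subset R\mathcal O$ and $|\Box\zeta|\lesssim R^{-2}\zeta^{1/j}$. Integration by parts and H\"older's inequality give
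\[bR^{-4}\int|\phi|^j\zeta\lesssim R^{-2}\Big(R^{-4}\int|\phi|^j\zeta\Big)^{1/j}.\]
Solve this inequality and apply H\"older's inequality again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(a)]
Admissibility is immediate, since $F$, $G_2$ and $G_3$ vanish. Suppose that $u$ exists. Let $\psi=r\bar u$, where the bar denotes the spherical mean. Then
\[(\pa_t+\pa_r)(\pa_t-\pa_r)\psi=r\,\overline{u^k}\geq0.\]
So $(\pa_t-\pa_r)\psi$ increases along outgoing rays, and it is at most its limit $-2\eps A(r-t)$. Integrate along the incoming ray from $(t,r)$ to the axis, where $\psi=0$. This gives
\[\psi(t,r)\geq\eps\int_{-r-t}^{r-t}A(q)\,dq.\]
For $t\in[R,2R]$ and $r\in[3R,4R]$, the interval contains $[-R,R]$. Hence $\bar u\gtrsim\eps R^{-\gamma}$ there for large $R$, whichever end carries the tail of $A$. Lemma \ref{test} with $b=1$ and $j=k$ yields $\eps R^{-\gamma}\lesssim R^{-2/(k-1)}$. This fails as $R\to\infty$.
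\end{proof}

\subsection{A system with a cubic term}

\begin{proof}[Proof of Theorem \ref{t3}(b)]
For \eqref{cubic} with $\mu=-2$, the system \eqref{grs2} reads
\[\pa_sA_1=\pa_sA_4=0,\qquad\pa_sA_2=-A_1A_2,\qquad\pa_sA_3=A_2^2.\]
With $h=\lra q^{-3}$, we take
\[A_1=h^2,\qquad A_2=he^{-h^2s},\qquad A_3=\tfrac12(1-e^{-2h^2s}),\qquad A_4=h,\]
and $U=\int_{-\infty}^qA\,dq'$. The function $A$ is bounded and satisfies \eqref{a2} with $\gamma_\pm=3$, with polynomial growth in $s$. The conditions involving $G_2$, $G_3$ or $\mu_q$ are trivial, both here and in \cite{Y}. So the profile is admissible. The derivatives $U_s$ and $U_{ss}$ are bounded, but $U_3(s,0)\to\infty$ by monotone convergence.

Suppose that $u$ satisfies \eqref{weak}. We work in $\Omega=\{t\geq T_*,\ r\leq3t/2\}$ with $T_*$ large. This set contains the future of each of its points. Here $q=r-t$, and constants may depend on $\eps$.

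We first show that $u_3$ follows its profile up to $r=3t/2$. Let $u^\flat=\zeta(r/t)\eps r^{-1}U$, where $\zeta$ is smooth, $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[\frac34,\infty)$. By the decay of $U$ as $q\to-\infty$, the bound \eqref{weak} also holds for $v=u-u^\flat$. Where $\zeta=1$,
\[\Box u_3^\flat=\eps r^{-1}(2L\pa_q-L^2)U_3=\frac{2\eps^2A_2^2}{rt}+O(t^{-3}),\qquad\pa_tu_2^\flat=-\frac{\eps A_2}r+O(t^{-2}).\]
Since $qA_2^2$ is bounded, $\Box u_3^\flat=2(\pa_tu_2^\flat)^2+O(t^{-3})$ there. Where $\zeta\neq1$, both sides are $O(t^{-3})$. Also $|\pa_tu_2^\flat|\lesssim t^{-1}\lra q^{-1}$. By \eqref{weak},
\[|\Box v_3|\lesssim t^{-3}+t^{-12/5}\lra q^{-3/2}+t^{-14/5}\lra q^{-1}\lesssim t^{-7/3}\lra q^{-2/3}.\]
Apply Kirchhoff's formula from a time $t'\to\infty$. On the future light cone of a fixed point, $q$ is bounded. So the boundary terms tend to zero by \eqref{weak}, and $v_3=\cA\Box v_3$ in $\Omega$. Lemma \ref{kir}, with $n=1/3$ and $b_\pm=2/3$, gives $|v_3|\lesssim t^{-1}$. Since $A_3\geq0$ for $s\geq0$, we conclude that
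\begin{equation}\label{u3}
\inf_{t\leq r\leq3t/2}tu_3\geq\tfrac23\eps U_3(s,0)-C\to\infty\qquad\text{as }t\to\infty.
\end{equation}

Now let $\psi=r\bar u_4$. For large $t$ and $t\leq r\leq3t/2$, \eqref{u3} gives $(\pa_t+\pa_r)(\pa_t-\pa_r)\psi\geq0$. By \eqref{weak}, the limit of $(\pa_t-\pa_r)\psi$ along outgoing rays is $-2\eps h<0$. So $(\pa_t-\pa_r)\psi\leq0$ in this region, and
\[\psi(t,r)\geq\psi\Big(\frac{t+r}2,\frac{t+r}2\Big)\to\eps\int_{-\infty}^0h\,dq>0\qquad\text{as }t\to\infty.\]
Thus $\bar u_4\gtrsim1/t$ there.

On the other hand, let $\mathcal O=\{1<t<2,\ t<r<3t/2\}$. By \eqref{u3}, we have $-\Box u_4\geq b_Ru_4^2$ in $R\mathcal O$, with $Rb_R\to\infty$. Apply Lemma \ref{test} with $j=2$ and a rotation invariant set $\mathcal K$ of positive measure. It shows that the average of $|u_4|$ over $R\mathcal K$ is $o(1/R)$. This contradicts $\bar u_4\gtrsim1/t$.
\end{proof}

\end{document}
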